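\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\underline{\textsc{Step #1}}:}
\DeclareMathOperator{\Div}{div}
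\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spt}{Spt}

\title[Negligible sets for the dissipation]{The negligible sets for the dissipation in the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31 - 35D30 - 28A75 - 28A78.}
\keywords{Incompressible Euler - Dissipation measure - Rectifiability - Convex integration.}

\begin{document}

\begin{abstract}
We determine which space-time sets can carry the dissipation $D$ of a weak solution to the incompressible Euler equations, in any dimension $d\geq2$. De Rosa, Inversi and Nesi proved that $D$ vanishes on countably $\mathcal H^d$-rectifiable sets when the velocity and the pressure are bounded and have traces. We remove the hypotheses on the pressure. We also show that a pointwise blow-up condition on the velocity, which may be unbounded, excludes dissipation on sets of $\sigma$-finite $\mathcal H^d$ measure, rectifiable or not. We then prove the converse. A Borel set is $D$-negligible for all bounded solutions with traces if and only if it is countably $\mathcal H^d$-rectifiable, and for all continuous solutions if and only if it has $\sigma$-finite $\mathcal H^d$ measure. The converse rests on the fact that every space-time divergence of a continuous vector field is the dissipation of a continuous unforced solution. The same statement with ``bounded'' in place of ``continuous'' is shown to be false.
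\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $\Omega\subset\R^d$ be open and set $\cO:=\Omega\times(0,T)$. We study weak solutions of
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\Div(u\otimes u)+\nabla p=f\\
\Div u=0
\end{array}\right.\qquad\text{in }\cO .
\end{equation}
Throughout, $u\in L^q_{\rm loc}(\cO)$ and $p,f\in L^{q'}_{\rm loc}(\cO)$ for some $q\in[3,\infty]$, where $q'$ is the conjugate exponent. This gives a meaning to the local energy balance
\begin{equation}\label{energy}
\partial_t\frac{|u|^2}{2}+\Div\left(\left(\frac{|u|^2}{2}+p\right)u\right)=-D+f\cdot u\qquad\text{in }\mathcal D'(\cO),
\end{equation}
which defines the Duchon--Robert distribution $D$ \cite{DR00} and its action on compactly supported Lipschitz functions. A solution is called \emph{bounded} if $u\in L^\infty(\cO)$, and \emph{continuous} if $u$ is also continuous. In both cases $p$ and $f$ need only be locally integrable.

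As predicted by Onsager \cite{O49}, $D$ vanishes when $u$ has more than $1/3$ of a derivative \cite{E94,CET94,DR00}, while rougher solutions can have a non-trivial $D\geq0$ \cite{DS10,Is22,DK22}. If $u$ and $p$ are bounded and $D$ is a measure, then $D\ll\Hd$ \cite{Sil05,DDI24}. Sets of codimension $1$ in space-time are thus the smallest on which such solutions could dissipate, and they are where compressible shocks do dissipate. Shvydkoy \cite{Shv09} showed that regular vortex sheets do not. De Rosa, Inversi and Nesi \cite[Theorem 1.3]{DIN} extended this as follows: if $u,p\in L^\infty$ both have bilateral traces on Lipschitz hypersurfaces, $f\in L^1$ and $D$ is a Radon measure, then $|D|(\Sigma)=0$ for every countably $\Hd$-rectifiable set $\Sigma$. Density dependent fluids are treated in \cite{IV24,Inv26}. For bounded velocities in $L^1_tBV_x$ or $L^1_tBD_x$ one even has $D\equiv0$, with no condition on the pressure \cite{DI24,Inv25}, but those proofs use the bound on the derivatives.

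The theorem of \cite{DIN} raises two questions. One is whether the pressure plays any role, since its traces are not known to follow from those of the velocity \cite[Remark 1.5]{DIN}. The other is whether the rectifiable sets are the right family. We answer both.

Our first result uses two pointwise notions, made precise in Definition \ref{D:flat}. The velocity has \emph{bounded size} at a point if its $L^3$ averages on small balls stay bounded, which is automatic for bounded solutions. It is \emph{flat} at a point if its blow-ups are constant on the two sides of some hyperplane, up to a function of time. The constants and the hyperplane may depend on the sequence of radii.

\begin{theorem}\label{T:rigid}
Let $(u,p)$ be a weak solution to \eqref{E} and let $\Sigma\subset\cO$ be a Borel set of $\sigma$-finite $\Hd$ measure. Assume that $u$ has bounded size at every point of $\Sigma$ and that one of the following holds:
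\begin{itemize}
\item[(a)] $u$ is flat at $\Hd$-a.e.\ point of $\Sigma$;
\item[(b)] $\Sigma$ is countably $\Hd$-rectifiable and, at $\Hd$-a.e.\ point of $\Sigma$, $u$ is flat along at least one sequence of radii.
\end{itemize}
If $D$ is a Radon measure, then $|D|(\Sigma)=0$. With no assumption on $D$, for every compact $K\subset\Sigma$ there are Lipschitz functions $0\leq\chi_j\leq1$, equal to $1$ near $K$ and supported within distance $1/j$ of $K$, such that
\begin{equation}\label{cutoffs}
\lim_{j\to\infty}\langle D,\chi_j\varphi\rangle=0\qquad\forall\varphi\in C^\infty_c(\cO).
\end{equation}
\end{theorem}

\begin{corollary}\label{C:rigid}
Let $(u,p)$ be a weak solution to \eqref{E}.
\begin{itemize}
\item[(i)] Let $D$ be a Radon measure. If $u$ is bounded and has bilateral traces on Lipschitz hypersurfaces, then $|D|$ vanishes on countably $\Hd$-rectifiable sets. If $u$ is continuous, then $|D|$ vanishes on sets of $\sigma$-finite $\Hd$ measure.
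\item[(ii)] If $D$ is a Radon measure, then $|D|$ vanishes on the set of $L^3$ jump points of $u$.
\item[(iii)] Let $\Sigma$ be as in Theorem \ref{T:rigid} and relatively closed. If $D\geq0$, or $D=0$, in $\cO\setminus\Sigma$, then the same holds in $\cO$.
\end{itemize}
\end{corollary}

The first statement in (i) is the theorem of \cite{DIN} without the boundedness and the traces of the pressure. We now turn to the converse. We pair three classes of solutions with three families of sets:
\begin{center}
\begin{tabular}{lll}
(B) & bounded solutions & $\Hd$-null sets\\[2pt]
(T) & bounded solutions whose velocity has bilateral & countably $\Hd$-rectifiable sets\\
 & traces on all Lipschitz hypersurfaces & \\[2pt]
(C) & continuous solutions & sets of $\sigma$-finite $\Hd$ measure.
\end{tabular}
\end{center}

\begin{theorem}\label{T:converse}
Let $\Omega$ be bounded and let $\mu\geq0$ be a finite Borel measure on $\cO$. Each of the classes {\rm(B)}, {\rm(T)}, {\rm(C)} contains a solution for which $D$ is a Radon measure with the same null sets as $\mu$ if and only if $\mu$ vanishes on the corresponding family of sets. In that case, for every $\eps>0$ the solution can be chosen with
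\[
f=0,\qquad D=g\mu,\qquad 0<g\leq1,\qquad\mu(\{g\neq1\})<\eps ,
\]
and with a bounded pressure, which has bilateral traces in case {\rm(T)} and is continuous in case {\rm(C)}.
\end{theorem}

\begin{corollary}\label{C:sets}
Let $\Omega$ be bounded and fix one of the classes {\rm(B)}, {\rm(T)}, {\rm(C)}. A Borel set $\Sigma\subset\cO$ satisfies $|D|(\Sigma)=0$ for all solutions in the class whose $D$ is a Radon measure if and only if $\Sigma$ belongs to the corresponding family. Otherwise, the class contains an unforced solution with a non-trivial $D\geq0$ concentrated on $\Sigma$.
\end{corollary}

Thus, under the hypotheses of \cite{DIN}, the countably rectifiable sets are exactly the negligible ones. Cases (B) and (C) mirror the description of the removable sets for the divergence of bounded and of continuous vector fields, due to Phuc--Torres \cite{PT08} and Ponce \cite{Pon13}. The next theorem transfers that linear theory to \eqref{E}. Let $\T:=(\R/2\pi\Z)^{d+1}$ be the space-time torus, and let $C_b(U)$ be the space of bounded continuous functions on $U$.

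\begin{theorem}\label{T:real}
Let $U_0\supset U_1\supset\dots$ be open subsets of $\T$ of full measure and let $X$ be the closure of $\bigcup_jC_b(U_j)$ in $L^\infty(\T)$. For every $V\in X^{d+1}$ there is a weak solution $(u,p)\in X^d\times X$ to \eqref{E} on $\T$ with $f=0$ and $D=\Div_{x,t}V$.
\end{theorem}

Taking $U_j=\T$, the dissipations of unforced solutions with continuous velocity and pressure are precisely the space-time divergences of continuous vector fields. The closest earlier results are those of Isett \cite{Is22} and De Lellis--Kwon \cite{DK22}, who build H\"older continuous solutions with $D\geq0$ for $d=3$, and of Gebhard--Kolumb\'an \cite{GK21}. The latter build bounded solutions with prescribed $D$ for $d=2$, starting from subsolutions that are continuous on an open set, but give no information on continuity or traces. Our proof borrows the linear system for the energy flux from \cite{GK21}, the partition of unity in the velocity from De Lellis--Sz\'ekelyhidi \cite{DS13}, and the use of cubic moments to correct the flux from \cite{Is22}.

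It is natural to ask whether the density $g$ in Theorem \ref{T:converse} can be removed. A compactly supported measure $\mu\geq0$ is the divergence of a bounded field exactly when
\begin{equation}\label{frostman}
\mu(\B_r(y))\leq Cr^d\qquad\text{for all space-time balls }\B_r(y)
\end{equation}
(see \cite{PT08}). One may therefore expect \eqref{frostman} to characterize the dissipations of bounded unforced solutions. This is true for measures with Lebesgue-null support, but false in general.

\begin{theorem}\label{T:exact}
Let $\Omega$ be bounded, and in {\rm(i)} and {\rm(ii)} let $\mu\geq0$ be a finite measure with compact support in $\cO$.
\begin{itemize}
\item[(i)] There is a continuous unforced solution with $D=\mu$ if and only if $\sup_y\mu(\B_r(y))=o(r^d)$ as $r\to0$.
\item[(ii)] If $\spt\mu$ is Lebesgue-null, there is a bounded unforced solution with $D=\mu$ if and only if \eqref{frostman} holds. The solution can be chosen continuous outside $\spt\mu$.
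\item[(iii)] There is a non-negative function in $L^1(\cO)$ which, as a measure, satisfies \eqref{frostman} and is not the dissipation of any bounded unforced solution.
\end{itemize}
\end{theorem}

\begin{remark}
The measure in (iii) vanishes on all three families of sets. Hence the density $g$ cannot be removed from Theorem \ref{T:converse}, even under \eqref{frostman}. For the classes {\rm(B)} and {\rm(T)} we thus describe the possible null sets of $D$ completely, but we do not have a description of all the possible measures $D$.
\end{remark}

\subsection{Heuristic of the proofs}
Subtract from $(u,p)$ its spatial average at scale $r$, taken with a \emph{radial} kernel. The harmonic part of the pressure disappears, and what remains is a local function of $u$ and $f$. Hence, up to the force, the action of $D$ at scale $r$ depends continuously on the rescaled velocity in $L^3$. At a flat point the limit is a planar vortex sheet moving with the fluid, which does not dissipate. So $D$ has size $o(r^d)$ on small balls, and these contributions can be summed over a covering of $\Sigma$.

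For the converse, a fast shear wave $\sigma k$ in the direction $k$ carries the mean stress $\langle\sigma^2\rangle k\otimes k$ and the mean energy flux $\frac12\langle\sigma^3\rangle k$. The two moments can be prescribed independently within a cone. Starting from a large isotropic stress, we remove the errors in the momentum and energy equations one direction at a time. The obstruction in Theorem \ref{T:exact}(iii) comes from the points where $|u|$ is almost maximal. There, incompressibility keeps the flux of $u$ through the planes orthogonal to $u$ almost maximal as well, and this leaves no room for the oscillations that dissipation requires.

\section{Tools}

We write $y=(x,t)$ for points of $\R^{d+1}$, $\B_r(y)$ for open space-time balls and $B_r(x)$ for spatial balls. The center is omitted when it is the origin. The operators $\nabla$ and $\Div$ act on $x$ only.

\subsection{Blow-ups and traces}
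Set $u_{y,r}:=u(y+r\,\cdot)$.

\begin{definition}\label{D:flat}
We say that $u$ has \emph{bounded size} at $y$ if $\limsup_{r\to0}\norm{u_{y,r}}_{L^3(\B_1)}<\infty$. We say that $u$ is \emph{flat at $y$ along} $r_j\to0$ if there are $J\in\R^d$, a half-space $H\subset\R^{d+1}$ with $0\in\partial H$, and functions $c_j=c_j(t)$ such that
\[
u_{y,r_j}-c_j\longrightarrow J\one_H\qquad\text{in }L^3(\B_1).
\]
We say that $u$ is \emph{flat} at $y$ if every sequence $r_j\to0$ has a subsequence along which this holds.
\end{definition}

The value $J=0$ is allowed, so $u$ is flat at its continuity points. We call $y$ an \emph{$L^3$ jump point} if $u_{y,r}\to u^+\one_H+u^-\one_{H^c}$ in $L^3(\B_1)$ as $r\to0$, for some $H$ as above and constants $u^+\neq u^-$. Following \cite{DIN}, a bounded $u$ has \emph{bilateral traces} $u^\pm$ on a Lipschitz hypersurface $\Gamma$ if, for every sequence $r_j\to0$ and $\Hd$-a.e.\ $y\in\Gamma$, one has $u_{y,r_j}\to u^+(y)\one_H+u^-(y)\one_{H^c}$ in $L^1(\B_1)$, with $\partial H$ tangent to $\Gamma$ at $y$. Since $u$ is bounded, the convergence then holds in $L^3$.

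\subsection{Densities and Hausdorff measures}
A set is \emph{countably $\Hd$-rectifiable} if $\Hd$-almost all of it is covered by countably many Lipschitz graphs. For a finite measure $\mu\geq0$ set $\Theta_\mu(y):=\limsup_{r\to0}r^{-d}\mu(\B_r(y))$. By \cite[Theorem 2.56]{AFP00} there is $c=c(d)>0$ such that, for Borel sets $A$ and $s>0$,
\begin{equation}\label{density}
\Theta_\mu\geq s\text{ on }A\ \Longrightarrow\ \mu(A)\geq cs\,\Hd(A),\qquad
\Theta_\mu\leq s\text{ on }A\ \Longrightarrow\ \mu(A)\leq c^{-1}s\,\Hd(A).
\end{equation}
In particular, $\{\Theta_\mu=\infty\}$ is $\Hd$-null and $\{\Theta_\mu>0\}$ has $\sigma$-finite $\Hd$ measure. Moreover, if $\Hd(A)<\infty$, then $\Hd\llcorner A$ has positive upper density at $\Hd$-a.e.\ point of $A$.

\begin{lemma}\label{L:measures}
If a Borel set $\Sigma$ does not belong to one of the three families of sets in the introduction, then a non-zero finite measure $\mu\geq0$ is concentrated on $\Sigma$ and vanishes on that family.
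\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is not $\sigma$-finite for $\Hd$. By Davies \cite{Dav56} it has a compact subset $K$ which is not $\sigma$-finite. By Besicovitch \cite{Bes56} (see also \cite{Pon13}), $\mathcal H^h(K)>0$ for some gauge $h(r)=o(r^d)$. Frostman's lemma \cite[Chapter II]{Car67} gives $\mu\neq0$ on $K$ with $\mu(\B_r(y))\leq h(r)$. By \eqref{density}, $\mu$ vanishes on all three families. If $\Sigma$ is $\sigma$-finite, take $\mu=\Hd\llcorner A$ for a Borel set $A\subset\Sigma$ of positive finite measure. When $\Sigma$ is not countably rectifiable, $A$ can be chosen purely unrectifiable \cite[Theorem 15.6]{Mat95}.
\end{proof}

\subsection{Measures as divergences}
When $\Omega$ is bounded we dilate space and time by the same factor, which preserves \eqref{E}, and assume that $\overline\cO\subset(-\pi,\pi)^{d+1}$. We then regard $\cO$ as a subset of $\T$.

\begin{lemma}\label{L:div}
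Let $\mu\geq0$ be a finite measure with compact support $K\subset\cO$.
\begin{itemize}
\item[(i)] If $\sup_y\mu(\B_r(y))=o(r^d)$, then $\mu=\Div_{x,t}V$ in $\cO$ for some $V\in C(\T)^{d+1}$.
\item[(ii)] If \eqref{frostman} holds and $K$ is Lebesgue-null, the same is true for some $V\in C_b(\T\setminus K)^{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{PT08}, the equation $\Div_{x,t}V=\mu$ has a solution on $\R^{d+1}$ which is continuous in case (i) and bounded in case (ii). Multiply it by a cutoff supported in $(-\pi,\pi)^{d+1}$ and equal to $1$ on $\cO$, and extend it periodically. This proves (i).

In case (ii), $\Div_{x,t}V$ is now a bounded function on $U:=\T\setminus K$. Take a locally finite cover of $U$ by open sets $O_i\Subset U$ with bounded overlap, and a smooth subordinate partition of unity $\theta_i$. Then $g_i:=\Div_{x,t}(\theta_iV)\in L^\infty(\T)$. Let $V_i$ be a space-time mollification of $\theta_iV$, at a scale so small that $\spt V_i\subset O_i$ and that
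\[
W_i:=\nabla_{x,t}\Delta_{x,t}^{-1}\left(g_i-\Div_{x,t}V_i\right)
\]
satisfies $\norm{W_i}_{C^0(\T)}\leq2^{-i}$. This is possible because $\nabla_{x,t}\Delta_{x,t}^{-1}$ maps mean-free $L^{d+2}$ functions boundedly into $C^0$. The field $\sum_i(V_i+W_i)$ is bounded and continuous in $U$. Its divergence on $\T$ is $\sum_ig_i=\Div_{x,t}V$, since $\sum_i\theta_iV=V$ boundedly almost everywhere.
\end{proof}

\subsection{A local formula for the dissipation}
Fix a radial $\eta\in C^\infty_c(B_{1/8})$ with $\eta\geq0$ and $\int\eta=1$, and denote by a bar the spatial convolution with $\eta$. Let $\mathcal N$ be the fundamental solution of the Laplacian in $\R^d$ and set $G:=\mathcal N-\mathcal N*\eta$. By the mean value property, $G$ is supported in $B_{1/8}$. Also $\Delta G=\delta_0-\eta$ and $\nabla G\in L^1$, and convolution with $\partial_i\partial_jG$ is bounded on $L^{3/2}$ by Calder\'on--Zygmund theory.

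For $v\in L^3(\B_{3/4};\R^d)$ define on $\B_{1/2}$
\[
w:=v-\bar v,\qquad\tau:=\overline{v\otimes v}-\bar v\otimes\bar v,\qquad\Pi:=-\partial_i\partial_jG*(v_iv_j).
\]
Then $v\mapsto(w,\nabla\bar v)$ is a bounded linear map into $L^3(\B_{1/2})$, and $v\mapsto(\Pi,\Div\tau)$ is a bounded quadratic map into $L^{3/2}(\B_{1/2})$. Given $c=c(t)\in L^3(-\frac34,\frac34)$ and a Lipschitz $\varphi$ vanishing outside $\B_{1/2}$, set
\[
\cF[v,c](\varphi):=\int\frac{|w|^2}{2}\big(\partial_t\varphi+(c+v)\cdot\nabla\varphi\big)+\Pi\,w\cdot\nabla\varphi+\varphi\,w\cdot\big(\Div\tau-(w\cdot\nabla)\bar v\big).
\]

The identity \eqref{identity} below is that of De Rosa--Drivas--Inversi--Isett \cite[Proposition 1.3]{DDII25}, with a force. What we add is that a radial kernel makes it local and free of the pressure, in the spirit of Wolf's local pressure decomposition \cite{Wolf17}.

\begin{lemma}\label{L:local}
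Let $(u,p)$ solve \eqref{E} near $\overline{\B}_1$, and write $u=c+v$ with $c=c(t)\in L^3(-\frac34,\frac34)$. For every $1$-Lipschitz $\varphi$ vanishing outside $\B_{1/2}$,
\[
\big|\langle D,\varphi\rangle-\cF[v,c](\varphi)\big|\leq C\norm{f}_{L^{q'}(\B_1)}\norm{u}_{L^q(\B_1)}.
\]
\end{lemma}

\begin{proof}
The fields $w$, $\tau$ and $\nabla\bar v$ do not change if $v$ is replaced by $u$. The mollified equation reads
\begin{equation}\label{mollified}
\partial_t\bar u+(u\cdot\nabla)\bar u=(w\cdot\nabla)\bar u-\Div\tau-\nabla\bar p+\bar f .
\end{equation}
Since $q\geq3$, we have $u\otimes u\in L^{q'}_{\rm loc}$, so $\partial_t\bar u\in L^{q'}_tC^1_x$ locally. Hence $\bar u$ times a smooth cutoff is an admissible test function in \eqref{E}, which gives
\[
\partial_t(u\cdot\bar u)+\Div\big((u\cdot\bar u)u+p\bar u\big)=u\cdot\big(\partial_t\bar u+(u\cdot\nabla)\bar u\big)+f\cdot\bar u .
\]
Subtract this from \eqref{energy} and add $\partial_t\frac{|\bar u|^2}{2}+\Div\big(\frac{|\bar u|^2}{2}u\big)=\bar u\cdot(\partial_t\bar u+(u\cdot\nabla)\bar u)$. Using \eqref{mollified} we obtain
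\begin{equation}\label{identity}
\partial_t\frac{|w|^2}{2}+\Div\left(\frac{|w|^2}{2}u+(p-\bar p)w\right)=-D+w\cdot\big(\Div\tau-(w\cdot\nabla)\bar u\big)+(f-\bar f)\cdot w .
\end{equation}
As $\Div v=0$, we have $\Delta p=\Div f-\Div\Div(v\otimes v)$. Therefore
\[
p-\bar p=G*\Delta p=\Pi+\partial_iG*f_i .
\]
The difference to be estimated is thus $\int(\partial_iG*f_i)\,w\cdot\nabla\varphi+\varphi\,(f-\bar f)\cdot w$, and Young's and H\"older's inequalities conclude the proof.
\end{proof}

\section{Absence of dissipation on codimension 1 sets}

Here we prove Theorem \ref{T:rigid} and Corollary \ref{C:rigid}. For $\B_r(y)\Subset\cO$ we measure the size of $D$ at scale $r$ by
\[
m(y,r):=\sup\left\{|\langle D,\varphi\rangle|\,:\,\varphi=0\text{ outside }\B_{r/2}(y),\ {\rm Lip}\,\varphi\leq1/r\right\}.
\]
We also set
\[
\omega(y,r):=\norm{f}_{L^1(\B_r(y))}+\norm{f}_{L^{q'}(\B_r(y))}\norm{u}_{L^q(\B_r(y))}.
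\]

\begin{proposition}\label{P:scale}
Let $(u,p)$ be a weak solution to \eqref{E}.
\begin{itemize}
\item[(i)] If $c\in\R^d$ and $a:=\norm{u_{y,r}-c}_{L^3(\B_1)}$, then $m(y,r)\leq Cr^d\big((1+|c|)a^2+a^3\big)+C\omega(y,r)$.
\item[(ii)] If $u$ has bounded size at $y$, is flat at $y$ along $r_j$, and $\omega(y,r_j)=o(r_j^d)$, then $m(y,r_j)=o(r_j^d)$.
\end{itemize}
\end{proposition}

\begin{proof}
The pair $(u_{y,r},p_{y,r})$ solves \eqref{E} near $\overline\B_1$ with force $rf_{y,r}$. For this solution, $m(0,1)$ and $\omega(0,1)$ are equal to $r^{-d}m(y,r)$ and $r^{-d}\omega(y,r)$. So (i) follows from Lemma \ref{L:local} and H\"older's inequality.

For (ii), write $u_{y,r_j}=c_j+v_j$ with $v_j\to v:=J\one_H$ in $L^3(\B_1)$, where $H=\{y':n\cdot y'>0\}$ and $n=(n_x,n_t)$. If $n_x=0$, then $v$ depends only on time, so we absorb it in $c_j$ and take $J=0$. By Lemma \ref{L:local} it suffices to show that $\cF[v_j,c_j](\varphi_j)\to0$ for any $1$-Lipschitz functions $\varphi_j$ vanishing outside $\B_{1/2}$. We may pass to subsequences. Since $u$ has bounded size at $y$, the $c_j$ are bounded in $L^3(-\frac34,\frac34)$. We can thus assume that $c_j\rightharpoonup c$ in this space and that $\varphi_j\to\varphi$ uniformly.

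\step{1} $\cF[v_j,c_j](\varphi_j)\to\cF[v,c](\varphi)$.

Every term not containing $c_j$ pairs a sequence converging in $L^1$ with one converging weakly-$*$ in $L^\infty$. The remaining term is $\int c_j\cdot h_j\,dt$, where $h_j(t):=\frac12\int|w_j|^2\nabla\varphi_j\,dx$. We have $|w_j|^2\to|w|^2$ in $L^{3/2}$, and $\nabla\varphi_j(\cdot,t)\to\nabla\varphi(\cdot,t)$ weakly-$*$ for every $t$. By dominated convergence, $h_j$ converges strongly in $L^{3/2}$ to $\frac12\int|w|^2\nabla\varphi\,dx$, and the claim follows.

If $J=0$ the limit is zero. From now on $J\neq0$, and so $n_x\neq0$.

\step{2} The interface moves with the fluid.

From $\Div v=0$ we get $J\cdot n_x=0$. Test the rescaled equation with a divergence-free $\psi\in C^\infty_c(\B_{3/4};\R^d)$. For a.e.\ $t$, both $\partial_t\psi$ and $(u_{y,r_j}\cdot\nabla)\psi$ have zero integral in $x$. Hence
\[
\int v_j\cdot\big(\partial_t\psi+((c_j+v_j)\cdot\nabla)\psi\big)=-\int r_jf_{y,r_j}\cdot\psi\longrightarrow0 .
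\]
The left-hand side is affine in $c_j$, so we can pass to the limit. Integrating by parts on $H$ gives
\[
\int_{\partial H}\big(n_t+c(t)\cdot n_x\big)\,J\cdot\psi\,d\Hd=0 .
\]
Choose $\psi=(n_x\cdot\nabla g)J-(J\cdot\nabla g)n_x$ with $g(y')=(n\cdot y')g_0(y')$ and $g_0\in C^\infty_c(\B_{3/4})$. Then $J\cdot\psi=|J|^2|n_x|^2g_0$ on $\partial H$. As $g_0$ is arbitrary,
\begin{equation}\label{material}
n_t+c(t)\cdot n_x=0\qquad\Hd\text{-a.e.\ on }\partial H\cap\B_{3/4}.
\end{equation}

\step{3} $\cF[v,c](\varphi)=0$.

The fields $\bar v$ and $w$ are functions of $n\cdot y'$ times $J$. Likewise, $\tau$ and $v\otimes v$ are functions of $n\cdot y'$ times $J\otimes J$. Since $J\cdot n_x=0$, it follows that $\Pi$, $\Div\tau$ and $(w\cdot\nabla)\bar v$ vanish. With $c_0:=-n_tn_x/|n_x|^2$ we are left with
\[
2\cF[v,c](\varphi)=\int|w|^2(\partial_t\varphi+c_0\cdot\nabla\varphi)+\int|w|^2(c-c_0+v)\cdot\nabla\varphi .
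\]
The first integral is zero because $(c_0,1)\cdot n=0$. In the second, only the times at which $\partial H$ meets $\B_{3/4}$ contribute. At a.e.\ such time, $c-c_0+v$ is orthogonal to $n_x$ by \eqref{material}. The field $|w|^2(c-c_0+v)$ depends on $x$ only through $n_x\cdot x$, so it is divergence-free and the integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Fix a compact set $K\subset\Sigma$. It is Lebesgue-null.

\step{1} There is a finite measure $\lambda\geq0$ such that, for every $y\in K$,
\begin{equation}\label{criterion}
\liminf_{\rho\to0}\frac{m(y,12\rho)}{\lambda(\B_\rho(y))}=0 .
\end{equation}

In case (a), cover $K$ by countably many Borel sets $A_i$ of finite $\Hd$ measure. In case (b), cover $\Hd$-almost all of $K$ by Lipschitz graphs, and let $A_i$ be their intersections with an open ball containing $K$. Let $\lambda_0$ be a finite measure which is a sum of positive multiples of the measures $\Hd\llcorner A_i$. Then there is an $\Hd$-null set $N\subset K$ such that every $y\in K\setminus N$ admits a sequence $\rho_j\to0$ with
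\begin{equation}\label{goodscales}
u\text{ flat at }y\text{ along }12\rho_j\qquad\text{and}\qquad\liminf_{j\to\infty}\rho_j^{-d}\lambda_0(\B_{\rho_j}(y))>0 .
\end{equation}
Indeed, in case (a) the second property holds along some sequence for a.e.\ $y$, and the first holds along a subsequence of it. In case (b) the first holds along some sequence, and the second along every sequence.

Fix an open set $\cO'$ with $K\subset\cO'\Subset\cO$. Let $\nu$ be the finite measure on $\cO'$ with density $1+|u|^q+|f|^{q'}$ if $q<\infty$, and $(1+\norm{u}_{L^\infty(\cO')})|f|$ if $q=\infty$. Then $\omega(y,r)\leq2\nu(\B_r(y))$ for balls in $\cO'$. Choose balls $\B_{s_i}(y_i)$ with $\sum_is_i^d<\infty$ such that each point of $N$ lies in infinitely many of them, and add $\sum_is_i^{-1}\one_{\B_{s_i}(y_i)}$ to the density of $\nu$. Now $\Theta_\nu>0$ on $N$, and $\nu$ is still finite with $\nu(K)=0$. Take open sets $O_j\supset K$ with $\nu(O_j)\leq2^{-j}$ and set
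\[
\lambda:=\lambda_0+\sum_j\nu\llcorner O_j .
\]

Let $y\in K$. If $\Theta_\nu(y)=0$, then $y\notin N$, and \eqref{criterion} follows from \eqref{goodscales} and Proposition \ref{P:scale}(ii).

If $\Theta_\nu(y)>0$, fix $0<s<\Theta_\nu(y)$ and set $\theta(\rho):=\rho^{-d}\nu(\B_\rho(y))$. There are arbitrarily small $\rho$ with $\theta(\rho)\geq s$ and $\theta(12\rho)\leq2\theta(\rho)$. Otherwise there would be $\delta>0$ such that $\theta(12\rho)>2\theta(\rho)$ whenever $\rho<\delta$ and $\theta(\rho)\geq s$. Iterating from smaller and smaller radii would then make $\theta$ unbounded on $[\delta,12\delta]$, which is impossible. Along these radii, Proposition \ref{P:scale}(i) with $c=0$ and the bounded size of $u$ give
\[
m(y,12\rho)\leq C_y\rho^d+C\nu(\B_{12\rho}(y))\leq C_y'\,\nu(\B_\rho(y)).
\]
Since $y\in O_j$ for all $j$, we have $\nu(\B_\rho(y))=o(\lambda(\B_\rho(y)))$, and \eqref{criterion} follows again.

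\step{2} Construction of the cutoffs.

Fix a small $\eps>0$. By \eqref{criterion}, compactness and Vitali's lemma, there are finitely many disjoint balls $\B_{\rho_i}(y_i)$, with $y_i\in K$ and $\eps>\rho_1\geq\rho_2\geq\dots$, such that
\[
K\subset\bigcup_i\B_{3\rho_i}(y_i)\qquad\text{and}\qquad m(y_i,12\rho_i)\leq\eps\lambda(\B_{\rho_i}(y_i)).
\]
Let $0\leq\zeta_i\leq1$ be equal to $1$ on $\B_{3\rho_i}(y_i)$ and to $0$ outside $\B_{6\rho_i}(y_i)$, with Lipschitz constant $1/(3\rho_i)$. In the manner of Harvey--Polking \cite{HP70}, we decompose $\chi:=\max_i\zeta_i$ as
\[
\chi=\sum_i\psi_i,\qquad\psi_i:=\max_{l\leq i}\zeta_l-\max_{l<i}\zeta_l ,
\]
where the maximum over the empty set is $0$. Then $0\leq\psi_i\leq\zeta_i$, and ${\rm Lip}\,\psi_i\leq1/\rho_i$ because the radii are non-increasing. Hence, for $\varphi\in C^\infty_c(\cO)$,
\[
|\langle D,\chi\varphi\rangle|\leq C\norm{\varphi}_{C^1}\sum_im(y_i,12\rho_i)\leq C\norm{\varphi}_{C^1}\,\eps\,\lambda(\R^{d+1}).
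\]
Letting $\eps\to0$ proves \eqref{cutoffs}. If $D$ is a Radon measure, dominated convergence turns \eqref{cutoffs} into $\int_K\varphi\,dD=0$ for all $\varphi$. Thus $|D|(K)=0$, and $|D|(\Sigma)=0$ by inner regularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rigid}]
The two statements in (i) follow from cases (b) and (a) of Theorem \ref{T:rigid}. The $L^3$ jump points form a Borel subset of the usual jump set, which is countably $\Hd$-rectifiable for every locally integrable function \cite{DN21}. At these points $u$ is flat and has bounded size, so (ii) follows. For (iii), let $0\leq\varphi\in C^\infty_c(\cO)$ and $K:=\Sigma\cap\spt\varphi$. By \eqref{cutoffs}, $\langle D,\varphi\rangle=\lim_j\langle D,(1-\chi_j)\varphi\rangle$, and $(1-\chi_j)\varphi\geq0$ has compact support in $\cO\setminus\Sigma$.
\end{proof}

\section{Solutions with prescribed dissipation}

This section contains the proof of Theorem \ref{T:real}. On the space $Z:=\R^d\times\R^{d\times d}_{\rm sym}\times\R\times\R^d$ of states $z=(v,M,e,F)$ consider the linear operator
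\[
\cA z:=\big(\Div v,\ \partial_tv+\Div M,\ \partial_te+\Div F\big).
\]
We also use on $Z$ the coordinates $(v,p,R,\Phi)$ defined by
\begin{equation}\label{coordinates}
M=v\otimes v+pI+R,\qquad e=\frac{|v|^2+\tr R}{2},\qquad F=(e+p)v+Rv+\Phi .
\end{equation}
Since $p=(\tr M-2e)/d$, this change of variables is polynomial and has a polynomial inverse. If $R=0$, $\Phi=0$ and $\cA z=(0,0,-D)$, then $(v,p)$ is an unforced solution with dissipation $D$. Matrices are measured in the operator norm, and identities involving $\cA$ are meant in $\mathcal D'(\T)$.

For $\xi=(\xi_x,\xi_t)$, the symbol of $\cA$ is $\mathbb A(\xi)z=(v\cdot\xi_x,\ \xi_tv+M\xi_x,\ \xi_te+F\cdot\xi_x)$.

\begin{lemma}\label{L:plane}
Let $\xi\in\Z^{d+1}$ with $\xi_x\neq0$, and let $a:\T\to Z\otimes\mathbb C$ be continuous with $\mathbb A(\xi)a=0$. As the integer $\lambda$ tends to $\infty$, the uniform distance from $a(y)e^{i\lambda\xi\cdot y}$ to the trigonometric polynomials $\zeta$ with $\cA\zeta=0$ tends to $0$.
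\end{lemma}

\begin{proof}
By Fej\'er's theorem and linearity we may assume that $a=a_0e^{il\cdot y}$, with $l\in\Z^{d+1}$ and $a_0\in\ker\mathbb A(\xi)$. The map $\mathbb A(\xi')$ is onto whenever $\xi'_x\neq0$, so the orthogonal projection $\mathsf P(\xi')$ onto its kernel is continuous near $\xi$. Take $\zeta=\mathsf P(\xi+l/\lambda)a_0\,e^{i(\lambda\xi+l)\cdot y}$.
\end{proof}

In the next two lemmas, $U\subset\T$ is open and has full measure. For a unit vector $k\in\R^d$ we write $(Rk)^\perp:=Rk-(k\cdot Rk)k$.

\begin{lemma}\label{L:wave}
Let $k$ be a unit vector orthogonal to some $n\in\Z^d\setminus\{0\}$. Let $z\in C_b(U;Z)$, and let $A,\beta\in C_b(U)$ satisfy $A\geq0$ and $|\beta|\leq A^{3/2}/6$. For every $\eps>0$ there are $z'\in C_b(U;Z)$ and $\sigma\in C_b(U)$ such that $\cA z'=\cA z$, $|\sigma|\leq5\sqrt A$, and the coordinates $(v',p',R',\Phi')$ of $z'$ are uniformly within $\eps$ of
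\begin{equation}\label{target}
\big(v+\sigma k,\quad p,\quad R-Ak\otimes k,\quad\Phi-\beta k-\sigma(Rk)^\perp\big).
\end{equation}
\end{lemma}

\begin{proof}
In the first three steps we assume that $A$ has compact support in $U$. In this case we only require $|\beta|\leq A^{3/2}/4$, and we obtain $|\sigma|\leq3\sqrt A$.

\step{1} The algebra.

By \eqref{coordinates}, for any $\sigma$ the state with coordinates \eqref{target} is $z+\zeta$, where
\begin{equation}\label{zeta}
\zeta=\sigma\,\zeta_1+(\sigma^2-A)\,\zeta_2+(\sigma^3-2\beta)\,\zeta_3
\end{equation}
and, with $h:=e+p+k\cdot Rk-\frac32A$,
\begin{align*}
\zeta_1&=\big(k,\ v\otimes k+k\otimes v,\ v\cdot k,\ (v\cdot k)v+hk\big),\\
\zeta_2&=\big(0,\ k\otimes k,\ \tfrac12,\ \tfrac12v+(v\cdot k)k\big),\\
\zeta_3&=\big(0,\ 0,\ 0,\ \tfrac12k\big).
\end{align*}
Indeed, the increment of $e$ is $\delta e=\sigma\,v\cdot k+\frac12(\sigma^2-A)$, and that of $F$ is
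\[
\delta e\,v+\big((e+p+\delta e+k\cdot Rk-A)\sigma-A\,v\cdot k-\beta\big)k .
\]
Since $k\cdot n=0$, for all values of $v$ and $h$ we have
\begin{equation}\label{cone}
\zeta_1,\zeta_2,\zeta_3\in\ker\mathbb A(n,-v\cdot n).
\end{equation}

\step{2} The profile.

Fix $0\leq\chi\in C_c((-1,1))$ with $\sum_{l\in\Z}\chi(\cdot-l)^2=1$. For a large integer $N$ set $\chi_l:=\chi(Nv\cdot n-l)$. Only finitely many $\chi_l$ are non-zero, and at each point at most two consecutive ones are. Thus $S:=\sum_l\chi_l^3\geq2^{-1/2}$ and $\sum_l\chi_l\leq\sqrt2$. We claim that there are $P,Q\in C_c(U)$ with
\begin{equation}\label{moments}
\tfrac12(P^2+Q^2)=A,\qquad\tfrac34SP^2Q=2\beta .
\end{equation}
Where $A>0$, put $Q=b\sqrt A$ and $P=\sqrt{(2-b^2)A}$. The second equation becomes $b(2-b^2)=8\beta/(3SA^{3/2})$, and its right-hand side lies in $[-1,1]$. The left-hand side is increasing for $|b|\leq\sqrt{2/3}$, and its range there contains $[-1,1]$. This determines a bounded continuous $b$. Setting $P=Q=0$ where $A=0$ proves the claim.

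Let $\gamma_l=1$ for even $l$ and $\gamma_l=7$ for odd $l$. For a large integer $\lambda$ define
\[
\sigma:=\sum_l\chi_l\,\big(P\cos\theta_l+Q\cos2\theta_l\big),\qquad\theta_l:=\lambda\gamma_l(Nn\cdot x-lt).
\]
Then $|\sigma|\leq\sqrt2\,(|P|+|Q|)\leq3\sqrt A$.

\step{3} Correction to an exact solution of $\cA\zeta'=0$.

Expand $\sigma$, $\sigma^2$ and $\sigma^3$ into exponentials. Each term has the form $a(y)e^{i\lambda\xi\cdot y}$, where $a\in C_c(U)$ is independent of $\lambda$, is bounded uniformly in $N$, and contains a product of at most three factors $\chi_{l_i}$. The frequency is
\[
\xi=\Big(N\alpha n,\ -\sum_i\alpha_il_i\Big),\qquad\alpha:=\sum_i\alpha_i,\qquad\alpha_i\in\{\pm\gamma_{l_i},\pm2\gamma_{l_i}\}.
\]
At each point, the number of non-zero terms is bounded by an absolute constant. If $a\not\equiv0$, the $l_i$ take at most two consecutive values.

Consider a term with $\alpha=0$. The $\alpha_i$ with even $l_i$ sum to at most $6$ in absolute value, while the others sum to a multiple of $7$. So both sums vanish. Neither sum can then consist of a single element, so all the $l_i$ coincide and $\xi=0$. By \eqref{moments}, the terms with $\alpha=0$ add up to $0$, $A$ and $2\beta$ in $\sigma$, $\sigma^2$ and $\sigma^3$ respectively. They are exactly the ones subtracted in \eqref{zeta}.

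Hence $\zeta$ is a finite sum of terms $a\,\zeta_\iota\,e^{i\lambda\xi\cdot y}$, with $\iota\in\{1,2,3\}$ and $\alpha\neq0$. For each of them write $\xi=N\alpha(n,-s)$. Where $a\neq0$,
\[
|s-v\cdot n|=\frac1{|\alpha|}\Big|\sum_i\alpha_i\Big(\frac{l_i}{N}-v\cdot n\Big)\Big|\leq\frac{42}{N}.
\]
In this term, replace $v$ by $v+(s-v\cdot n)n/|n|^2$ in the formula for $\zeta_\iota$, keeping $h$ fixed. By \eqref{cone} the new coefficient takes values in $\ker\mathbb A(\xi)$. Extended by zero, it is continuous on $\T$. These replacements change $\zeta$ by at most $C/N$, with $C$ independent of $N$ and $\lambda$. Apply Lemma \ref{L:plane} to each term and take real parts. Choosing first $N$ and then $\lambda$ large, we find a real trigonometric polynomial $\zeta'$ with $\cA\zeta'=0$ which is uniformly as close to $\zeta$ as we wish. The state $z+\zeta$ is bounded independently of $N$ and $\lambda$, and the coordinates \eqref{coordinates} are locally Lipschitz. So $z':=z+\zeta'$ has the required properties.

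\step{4} The general case.

Choose a locally finite family $0\leq\psi_j\in C_c(U)$, $j\geq1$, with $\sum_j\psi_j^2=1$ and at most two non-zero terms at each point. For instance, use functions of the distance from $\T\setminus U$. Set
\[
A_j:=\psi_j^2A,\qquad\beta_j:=\frac{\psi_j^3}{\sum_i\psi_i^3}\,\beta .
\]
Then $|\beta_j|\leq\sqrt2A_j^{3/2}/6\leq A_j^{3/2}/4$. Apply the compactly supported case successively to the pairs $(A_j,\beta_j)$, with errors $2^{-j}\eps'$, obtaining profiles $\sigma_j$. Their sum $\sigma$ is locally finite and satisfies $|\sigma|\leq3\sqrt2\sqrt A\leq5\sqrt A$. Subtracting a multiple of $k\otimes k$ from $R$ does not affect $(Rk)^\perp$, so this vector changes by at most $\eps'$ during the whole process. The states therefore converge boundedly, and locally uniformly in $U$, to some $z'\in C_b(U;Z)$. Its coordinates are within $C\eps'(1+\norm{\sigma}_\infty)$ of \eqref{target}. As $U$ has full measure, $\cA z'=\cA z$ on $\T$. It remains to take $\eps'$ small.
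\end{proof}

\begin{lemma}\label{L:stage}
There are $\kappa,C_0>0$, depending only on $d$, with the following property. Let $\rho>0$ be a constant and let $z\in C_b(U;Z)$ satisfy
\begin{equation}\label{small}
|R-\rho I|\leq\kappa\rho,\qquad|\Phi|\leq\kappa\rho^{3/2}.
\end{equation}
For every $\eps>0$ there is $z'\in C_b(U;Z)$ with $\cA z'=\cA z$ and
\[
|v'-v|\leq C_0\sqrt\rho,\qquad|p'-p|+\left|R'-\tfrac\rho4I\right|+|\Phi'|\leq\eps .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:wave} $d^2$ times, with an error $\eps'$ which is small in terms of $\kappa$, $\rho$ and $\eps$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis.

First, for each $i<j$ and each sign, use
\[
k=\frac{\mathbf e_i\pm\mathbf e_j}{\sqrt2},\qquad n=\mathbf e_i\mp\mathbf e_j,\qquad A=2\max\{\pm R_{ij},0\},\qquad\beta=0,
\]
where $R$ is the initial matrix. During these steps the current matrix stays within $C\kappa\rho$ of $\rho I$. Hence the terms $\sigma(Rk)^\perp$ are at most $C\kappa\rho^{3/2}$. We reach a state $z^*$ such that the off-diagonal entries of $R^*$ are $O(\eps')$ and
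\[
|R^*-\rho I|\leq C\kappa\rho,\qquad|\Phi^*|\leq C\kappa\rho^{3/2}.
\]

Next, for $i=1,\dots,d$, use $k=\mathbf e_i$, $A=R^*_{ii}-\rho/4$ and $\beta=\Phi^*_i$. If $\kappa$ is small, then $\rho/2\leq A\leq\rho$ and $|\beta|\leq A^{3/2}/6$, as required. During these steps $(Rk)^\perp=O(\eps')$. We end with $R'=\frac\rho4I+O(\eps')$, $\Phi'=O(\eps'(1+\sqrt\rho))$ and $p'=p+O(\eps')$. Each step changes $v$ by at most $C\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:real}]
Choose $\rho_0\geq1$ with $\kappa\rho_0\geq\norm{V}_\infty+1$, and set
\[
\rho_j:=4^{-j}\rho_0,\qquad\delta_j:=\frac{\kappa\min\{\rho_j,\rho_j^{3/2}\}}{2(1+2C_0\sqrt{\rho_0})}.
\]
After passing to a subsequence of the $U_j$, there are fields $W_j=(b_j,a_j)\in C_b(U_j;\R^d\times\R)$ converging to $-V$ in $L^\infty$, with $|W_0|\leq\norm{V}_\infty+1$ and $|W_{j+1}-W_j|\leq\delta_{j+1}$. By \eqref{coordinates}, adding $(0,0,a,b)$ to a state changes its coordinates $(v,p,R,\Phi)$ by
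\begin{equation}\label{shift}
\left(0,\ -\tfrac2da,\ \tfrac2daI,\ b-av\right).
\end{equation}

We construct states $z_j\in C_b(U_j;Z)$ which satisfy \eqref{small} with $\rho=\rho_j$ and
\[
\cA z_j=(0,0,\Div_{x,t}W_j),\qquad|v_j|\leq C_0\sum_{i<j}\sqrt{\rho_i}\leq2C_0\sqrt{\rho_0}.
\]
The state $z_0:=(0,\rho_0I,\frac d2\rho_0+a_0,b_0)$ has these properties by \eqref{shift}. Given $z_j$, apply Lemma \ref{L:stage} with $\rho=\rho_j$ and $\eps=\delta_{j+1}$, and then add $(0,0,a_{j+1}-a_j,b_{j+1}-b_j)$. By \eqref{shift}, the resulting state $z_{j+1}$ satisfies
\[
|R_{j+1}-\rho_{j+1}I|\leq2\delta_{j+1},\qquad|\Phi_{j+1}|\leq2\delta_{j+1}(1+2C_0\sqrt{\rho_0}),
\]
and these bounds imply \eqref{small} with $\rho=\rho_{j+1}$.

Moreover $|v_{j+1}-v_j|\leq C_0\sqrt{\rho_j}$ and $|p_{j+1}-p_j|\leq2\delta_{j+1}$. So $(v_j,p_j,R_j,\Phi_j)$ converges in $L^\infty$ to some $(u,p,0,0)$, with $(u,p)\in X^d\times X$. The limit state satisfies $\cA z=(0,0,-\Div_{x,t}V)$, which gives \eqref{E} and \eqref{energy} with $f=0$ and $D=\Div_{x,t}V$.
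\end{proof}

\section{Characterization of the negligible sets}

We combine the two previous sections to prove the remaining statements.

\begin{proof}[Proof of Theorem \ref{T:converse}]
The conditions on $\mu$ are necessary. For (B), apply Theorem \ref{T:rigid} to an $\Hd$-null Borel set, for which (a) is vacuous. For (T) and (C), use Corollary \ref{C:rigid}(i).

Conversely, in all three cases $\mu$ vanishes on $\Hd$-null sets, so $\Theta_\mu<\infty$ $\mu$-a.e. Set $S:=\{0<\Theta_\mu<\infty\}$. By Egorov's theorem and inner regularity, $\mu$-almost all of $\cO$ is covered by disjoint compact sets $K_j\subset\cO$ of positive $\mu$ measure, each of one of two types:
\begin{itemize}
\item[(1)] $r^{-d}\mu(\B_r(y))\to0$ as $r\to0$, uniformly for $y\in K_j$;
\item[(2)] $K_j\subset S$, and $r^{-d}\mu(\B_r(y))$ is bounded for $y\in K_j$ and $r>0$.
\end{itemize}
A ball meeting $K_j$ lies in a ball of twice the radius centered on $K_j$. Also, sets of type (2) are Lebesgue-null, since $S$ has $\sigma$-finite $\Hd$ measure. Hence Lemma \ref{L:div} gives bounded fields $V_j$ with $\Div_{x,t}V_j=\mu\llcorner K_j$ in $\cO$. They are continuous on $\T$ for type (1), and on $\T\setminus K_j$ for type (2).

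Choose $j_0$ with $\sum_{j>j_0}\mu(K_j)<\eps$. Set $g_j:=1$ for $j\leq j_0$ and $g_j:=2^{-j}(1+\norm{V_j}_\infty)^{-1}$ for $j>j_0$. Let $U_j$ be the complement in $\T$ of the sets $K_i$ of type (2) with $i\leq j$. Then $V:=\sum_jg_jV_j$ belongs to $X^{d+1}$. Theorem \ref{T:real} gives an unforced solution with $u,p$ bounded and $D=g\mu$ in $\cO$, where $g=g_j$ on $K_j$ and $g=1$ elsewhere. This settles case (B).

Being uniform limits of functions in $\bigcup_jC_b(U_j)$, both $u$ and $p$ are continuous on the set $\bigcap_jU_j$. This set has full measure and contains $\cO\setminus S$. So at every $y\in\cO\setminus S$ the blow-ups of $u$ and $p$ converge to the constants $u(y)$ and $p(y)$.

In case (T), let $\Gamma\subset\cO$ be a Lipschitz hypersurface. Since $\mu(\Gamma)=0$, \eqref{density} gives $\Hd(\Gamma\cap S)=0$. Hence $u$ and $p$ have bilateral traces on $\Gamma$.

In case (C) we have $\mu(S)=0$. There are then no sets of type (2), and $X=C(\T)$.
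\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sets}]
Sets in the family are negligible by Theorem \ref{T:rigid} and Corollary \ref{C:rigid}(i). If $\Sigma$ is not in the family, apply Theorem \ref{T:converse} to the measure given by Lemma \ref{L:measures}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
In (i) and (ii), sufficiency follows from Lemma \ref{L:div} and Theorem \ref{T:real}. For necessity, note that $D=\mu$ implies $\mu(\B_{r/4}(y))\leq4m(y,r)$ for $y\in\spt\mu$ and small $r$. Then apply Proposition \ref{P:scale}(i), with $c=u(y)$ in (i) and $c=0$ in (ii).

We turn to (iii). Let $(n_j,b_j,t_j)_{j\geq1}$ be dense in $\mathbb S^{d-1}\times\R\times(0,T)$, let $r_j:=2^{-j}$, and define
\[
T_j:=\{(x,t)\in\cO\,:\,|x\cdot n_j-b_j|<r_j,\ |t-t_j|<r_j\},\qquad g:=\sum_jr_j^{-1}\one_{T_j}.
\]
For every ball,
\[
\int_{\B_r(y)}g\leq Cr^{d-1}\sum_j\min\{r_j,\,r^2/r_j\}\leq Cr^d .
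\]
So $g\in L^1(\cO)$ and \eqref{frostman} holds. Suppose that a bounded unforced solution has $D=g$. Then $\Lambda:=\norm{u}_{L^\infty(\cO)}>0$. By \eqref{E}, we may take $t\mapsto u(\cdot,t)$ weakly-$*$ continuous with values in $L^\infty(\Omega)$. Fix $0<\delta<\Lambda$. In what follows, $c$ and $C$ depend only on $d$.

\step{1} The flux through a family of planes is almost maximal.

Choose $t_0$ and a Lebesgue point $x_0$ of $u(\cdot,t_0)$ whose value $u_0$ satisfies $|u_0|>\Lambda-\delta$. Set $n_0:=u_0/|u_0|$. Fix $\psi_0\in C^\infty_c(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and for small $L>0$ let $\psi:=\psi_0((\cdot-x_0)/L)$. The function
\[
h(n,b,t):=-\int_{\{x\cdot n>b\}}\big(u(x,t)-(\Lambda-\delta)n\big)\cdot\nabla\psi(x)\,dx
\]
is jointly continuous. As $L\to0$,
\[
h(n_0,x_0\cdot n_0,t_0)=L^{d-1}\Big(\big(|u_0|-\Lambda+\delta\big)\int_{n_0^\perp}\psi_0\,d\mathcal H^{d-1}+o(1)\Big).
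\]
Fix $L$ so that this is positive. Then $h>0$ in a neighborhood $\mathcal U$ of $(n_0,x_0\cdot n_0,t_0)$. Since $\Div u=0$, for every $n$, $t$ and a.e.\ $b$ we have
\[
h(n,b,t)=\int_{\{x\cdot n=b\}}\psi\,(u\cdot n-\Lambda+\delta)\,d\mathcal H^{d-1}.
\]
Moreover $|u-\Lambda n|^2\leq2\Lambda(\Lambda-u\cdot n)$. For $(n,b,t)\in\mathcal U$ and a.e.\ $b$ we deduce
\begin{equation}\label{pinned}
\int_{\{x\cdot n=b\}}\psi\,|u-\Lambda n|^2\,d\mathcal H^{d-1}\leq C\Lambda\delta L^{d-1}.
\end{equation}

\step{2} The contradiction.

Choose $j$ large with $(n_j,b_j,t_j)$ very close to $(n_0,x_0\cdot n_0,t_0)$. Then \eqref{pinned} can be integrated over $|b-b_j|<r_j$ and $|t-t_j|<r_j$, which gives
\[
\int_{T_j}\psi\,|u-\Lambda n_j|^2\leq C\Lambda\delta L^{d-1}r_j^2 .
\]
The set $T_j\cap\{\psi=1\}$ contains at least $c(L/r_j)^{d-1}$ disjoint balls of radius $r_j$. For one of them, say $\B_{r_j}(y)$, we thus have $\norm{u_{y,r_j}-\Lambda n_j}^2_{L^2(\B_1)}\leq C\Lambda\delta$. Hence
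\[
a^3:=\norm{u_{y,r_j}-\Lambda n_j}^3_{L^3(\B_1)}\leq C\Lambda^2\delta .
\]
On the other hand, $g\geq r_j^{-1}$ on this ball. Testing $D$ with $\max\{\frac12-|\cdot-y|/r_j,\,0\}$ gives $m(y,r_j)\geq cr_j^d$. By Proposition \ref{P:scale}(i) with $f=0$,
\[
c\leq C\big((1+\Lambda)(\Lambda^2\delta)^{2/3}+\Lambda^2\delta\big),
\]
which is false for small $\delta$.
\end{proof}

\end{document}
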